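\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title{Low-Degree Hardness of Noisy $k$-XOR at Every Noise Rate,\\ with Gaussian Elimination Allowed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noisy $k$-XOR asks to detect or recover a hidden assignment to $n$ variables from $m$ random $k$-ary parities, each flipped with probability $\eta$. For constant $\eta$, low-degree lower bounds match the known tradeoff between samples and time. For polynomially small $\eta$, Gaussian elimination beats those bounds, and a polynomial gap separates the best algorithms from the evidence for hardness.

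We close this gap in an extension of the low-degree model that includes Gaussian elimination. A test may use polynomials of degree $D$ to select sets of $T$ equations, and may process each set with unlimited computation. Let
\[
\ell=n(n/m)^{2/(k-2)},\qquad s=\sqrt{n\ell}.
\]
We prove that all such tests fail when $D\le \ell n^{-\eps}$ and $T\le s n^{-\eps}$. Linear dependencies of size about $\ell$ exist, but no selected set contains one. Both exponents are optimal.

We also give an exact recovery algorithm with running time $n^{O(1+\eta s)}$. When degree $D$ is paired with $T=D/\eta$, the upper and lower bounds meet at
\[
m\approx n\cdot\min\bigl\{\sqrt{n/D},\ \eta n/D\bigr\}^{k-2}.
\]
In particular, in this model the $n^{k/2}$ barrier persists down to noise rate $n^{-1/2}$. This answers questions of Mao and of Bangachev.

The proof combines a sharp rank bound for all small sets of random sparse equations with a dimension-doubling argument on a cube of correlated instances.
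\end{abstract}

\tableofcontents

\section{Introduction}

Noisy $k$-XOR, or sparse LPN, is a standard source of average-case hardness. An instance consists of about $m$ random parities of $k$ out of $n$ hidden bits, and each parity is flipped with probability $\eta$. The task is to distinguish the instance from one with random labels, or to recover the hidden bits. Many cryptographic applications need $\eta$ to be polynomially small \cite{Ale03,ABW10}. For example, the public-key scheme of Applebaum, Barak and Wigderson \cite{ABW10} takes $k=3$, $m=n^{1.4}$ and $\eta\approx n^{-0.2}$.

Two scales govern the problem:
\begin{equation}\label{eq:scales}
\ell:=n\Bigl(\frac nm\Bigr)^{2/(k-2)},
\qquad
s:=n\Bigl(\frac nm\Bigr)^{1/(k-2)}=\sqrt{n\ell}.
\end{equation}
The smallest linearly dependent set of equations has size about $\ell$. For constant noise, the problem can be solved in time $n^{O(\ell)}$. Mao \cite{Mao26a} proved this without logarithmic loss for small $\ell$, and Schmidhuber and Hastings \cite{SH26} proved it along the whole tradeoff. Polynomials of degree $o(\ell)$ fail \cite{Mao26a}, so the low-degree heuristic predicts that the exponent is essentially right.

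The prediction does not depend on $\eta$ once $\eta\le 1/4$, and it is wrong when $\eta$ is small. Dao and Jain \cite{DJ24} and Chen, Shu and Zhou \cite{CSZ25} apply Gaussian elimination to the equations inside a small set of variables. This takes time roughly $\exp(\eta n(n/m)^{1/(k-1)})$. Bangachev \cite{Ban26}, extending Alon and Feige \cite{AF09}, finds dependent sets of size about $s$ in polynomial time. This gives a polynomial-time test when $\eta$ is polynomially smaller than $1/s$.

In the other direction, linear tests have advantage $\exp(-\Omega(\eta\ell))$. That bound says nothing when $\eta\le1/\ell$. So the whole range $1/s\ll\eta\ll1/\ell$ has had neither an efficient algorithm nor a meaningful lower bound. Mao \cite{Mao26a} asked for a low-degree theory of vanishing noise, and Bangachev \cite[Open Problem~2]{Ban26} posed the following form of the problem.

\begin{question}\label{q:model}
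Is there a hardness framework that takes the noise rate into account, is consistent with the algorithms based on Gaussian elimination, and decides the remaining range?
\end{question}

All the known low-noise attacks work by finding a small dependent set. Chen, Shu and Zhou \cite{CSZ25} asked how its size trades against running time.

\begin{question}\label{q:cover}
Dependent sets of size $s$ can be found in polynomial time, and those of size $\ell$ in time $\exp(\widetilde O(\ell))$. What can be found in between?
\end{question}

We answer the first question affirmatively, and the resulting lower bound matches the algorithms for all polynomial sample sizes and noise rates. For low-degree algorithms, the answer to the second question is that nothing is gained in between. The size that can be found stays near $s$ until the degree is nearly $\ell$.

\subsection{Our results}

Throughout, $k\ge3$ is fixed, $\Omega:=\binom{[n]}{k}$ and $n\le m\le n^{k/2}$.

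\begin{definition}[Noisy $k$-XOR]
Each $\alpha\in\Omega$ is included in a set $E$ of \emph{equations} independently with probability $p:=m/\binom nk$. We write $Y\in\{0,1\}^\Omega$ for the indicator of $E$. Under the planted law $\PP$, the secret $x\in\{\pm1\}^n$ is uniform, and each $\alpha\in E$ has the label
\[
z_\alpha=\xi_\alpha\prod_{i\in\alpha}x_i,
\]
where the $\xi_\alpha$ are independent signs equal to $-1$ with probability $\eta\le1/2$. Under the null law $\QQ$, the labels are independent uniform signs. \emph{Exact recovery} means finding $x$, up to a global sign if $k$ is even, with probability $1-o(1)$.
\end{definition}

We identify each equation with its indicator vector in $\FF_2^n$. A set of equations that sums to zero is an \emph{even cover}.

The known low-noise algorithms have two stages. They first choose a small set of equations by a simple rule, and then do linear algebra on it. We require the first stage to have low degree and put no restriction on the second.

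\begin{definition}[Selection rules and tests]\label{def:test}
A \emph{rule of degree $D$} is a polynomial map $f:\{0,1\}^\Omega\to\RR^\Omega$ of degree at most $D$. It selects
\[
H_f(Y):=\{\alpha\in E:\ |f_\alpha(Y)|\ge1\}.
\]
Its \emph{weight} on $Y$ is $\|f(Y)\|^2=\sum_\alpha f_\alpha(Y)^2$, which is at least $|H_f(Y)|$.

A \emph{$(D,T)$-test} consists of $R\le n^{O(1)}$ rules $f^1,\dots,f^R$ of degree $D$, with $\sum_r\E\|f^r\|^2\le n^{O(1)}$, and a statistic
\[
F=\sum_{r:\ \|f^r(Y)\|^2\le T}\ \ \sum_{S\subseteq E,\ |S|\le D} g_{r,S}.
\]
Here $g_{r,S}$ is an arbitrary function of $E$ and of the labels on $H_{f^r}(Y)\cup S$.
\end{definition}

With $f=0$ this includes every polynomial of degree $D$ in the instance. A rule of degree one can select all equations inside a fixed set of variables, as in \cite{DJ24,CSZ25}. A rule of constant degree reaches the threshold of \cite{Ban26} (Proposition~\ref{prop:tight}). The functions $g_{r,S}$ may run Gaussian elimination, information set decoding or exhaustive search.

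Noise enters through the cost of $T$. A set of $T$ equations is free of errors with probability $(1-\eta)^T$, and a sum of $T$ equations has bias $(1-2\eta)^T$. We therefore use
\begin{center}
\emph{$(D,D/\eta)$-tests as a proxy for algorithms running in time $\exp(\widetilde O(D))$.}
\end{center}
Our main result is the following lower bound.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:main-informal}
Fix $\eps>0$, let $1\le D\le\ell n^{-\eps}$ and $T\le sn^{-\eps}$, and consider any $(D,T)$-test. With probability $1-o(1)$ over $E$, every selected set of weight at most $T$ is linearly independent, and stays independent when any $D$ equations of $E$ are added to it. Consequently
\[
\E_\PP[F\mid E]=\E_\QQ[F\mid E].
\]
If $\sum_r\E\|f^r\|^2=O(s)$, the same holds for $D=o(\ell/\log^3n)$ and $T\le cs$, where $c=c(k)>0$.
\end{theorem}

The theorem holds at every noise rate, even $\eta=0$. Neither exponent can be improved. Even covers of size $O(\ell\log n)$ exist \cite{HKM23}, and a rule of constant degree and weight $sn^{\eps}$ distinguishes the two laws (Proposition~\ref{prop:tight}).

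On the algorithmic side, we extend Bangachev's test to exact recovery and to all running times.

\begin{theorem}[Informal version of Theorem~\ref{thm:alg}]
If $n\log^kn\le m=o(n^{k/2})$ and $\eta$ is below a small constant, then exact recovery is possible in time $n^{O(1+\eta s)}$.
\end{theorem}

Together with the $n^{O(\ell)}$-time algorithm of \cite{SH26}, the two theorems determine the exponent.

\begin{corollary}\label{cor:tradeoff}
Let $m=n^\beta$ and $\eta=n^{-\lambda}$, with $1<\beta<k/2$ and $\lambda>0$. Put
\[
\tau:=\min\Bigl\{1-\frac{2(\beta-1)}{k-2},\ \ 1-\lambda-\frac{\beta-1}{k-2}\Bigr\},
\qquad\text{so that } n^\tau=\min\{\ell,\eta s\}.
\]
If $\tau\le0$, exact recovery is possible in polynomial time. If $\tau>0$, it is possible in time $\exp(\widetilde O(n^\tau))$, and every $(D,D/\eta)$-test with $D\le n^{\tau-\eps}$ fails in the sense of Theorem~\ref{thm:main-informal}.
\end{corollary}

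Since $s\ge\sqrt n$, we have $\tau>0$ for all $\beta<k/2$ as soon as $\lambda\le1/2$. For $k=3$ and $m=n^{1.4}$ we have $\ell=n^{0.2}$ and $s=n^{0.6}$. There the exponent is $0.2$ for all $\eta\ge n^{-0.4}$, and it decreases linearly in $\lambda$ to zero at $\eta=n^{-0.6}$.

The scale $s$ also has an information-theoretic meaning, given by the structural theorem behind our lower bound.

\begin{theorem}[Informal version of Theorem~\ref{thm:thin}]
If $\ell\to\infty$, then with probability $1-o(1)$ every $H\subseteq E$ with $|H|\le cs$ has rank at least $\bigl(1-\frac1{c\ell}\bigr)|H|$, where $c=c(k)>0$.
\end{theorem}

It follows that dependencies in sets smaller than $cs$ are fragile. Suppose that each label is erased with probability $1/2$. Then any algorithm that adaptively reads at most $cs$ labels has advantage at most $n\,2^{-\Omega(\ell)}$, whatever its running time (Theorem~\ref{thm:query}).

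\paragraph{What is not proved.}
Theorem~\ref{thm:main-informal} concerns a restricted class of algorithms. The corresponding statement for all algorithms remains a conjecture.

\begin{conjecture}\label{conj}
In the setting of Corollary~\ref{cor:tradeoff}, if $0<\eps<\tau$, then no algorithm running in time $\exp(n^{\tau-\eps})$ distinguishes $\PP$ from $\QQ$ with constant advantage.
\end{conjecture}

We make this conjecture only for random equations. Structured sparse systems can be much easier \cite{BLRS26}, and general forms of the low-degree conjecture are false \cite{HW21,Mao26b}.

\subsection{Related work}

\paragraph{Noisy $k$-XOR and even covers.}
The subexponential tradeoff goes back to Raghavendra, Rao and Schramm \cite{RRS17} and to the Kikuchi hierarchy \cite{WEM19}. Sum-of-squares lower bounds \cite{KMOW17} hold at every noise rate, so they do not reflect Gaussian elimination either. Even covers of size $\widetilde O(\ell)$ exist in every hypergraph \cite{GKM22,HKM23}. Feige, Kim and Ofek \cite{FKO06} used them as refutation witnesses for random 3-SAT with $n^{1.4}$ clauses, and it is open whether these witnesses can be found efficiently. Their covers have size about $n^{0.2}$. Theorem~\ref{thm:main-informal} shows that rules of degree $n^{0.2-\eps}$ cannot even select a set of weight $n^{0.6-\eps}$ that contains an even cover.

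\paragraph{Small dense subhypergraphs.}
Sets of about $s$ equations that involve fewer variables than equations were found by Alon and Feige \cite{AF09} for $k=3$, and by Golovnev, Gur and Shinkar \cite{GGS21} for all $k$. The cycle-finding step of our algorithm is the one in \cite{Ban26}, and the treatment of errors is a form of Prange's algorithm \cite{Pra62}. What our algorithm adds is exact recovery at this threshold, for all running times, and without an $n^\eps$ loss.

\paragraph{Low-degree methods for search problems.}
For the low-degree heuristic in testing, see \cite{Hop18,KWB19}. Lower bounds for search problems usually combine the stability of polynomials with an overlap gap property \cite{GJW24,Wei22}. The branching version of Huang and Sellke \cite{HS22} uses a tree of correlated instances. We borrow the idea of running one algorithm on many correlated instances. Our obstruction is a rank inequality and not an overlap gap, because the dependency may be a tiny and unstable part of the selected set.

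\section{Technical Overview}

\paragraph{Recovery.}
Fix a set $S$ of $O(s)$ variables. The equations with exactly two variables outside $S$ form a graph of large constant average degree. Summing along a short cycle of this graph gives an equation on $S$. So $O(s\log n)$ samples nearly determine the secret on $S$, and we can afford to guess where their errors are. The same graph then gives a noisy 2-XOR instance on the other variables.

\paragraph{Small sets have nearly full rank.}
Expansion alone does not give the rank bound, because a small set of equations can have no variable of degree one. Take a minimal set $H$ that violates the bound. The stars of its variables span a space of dimension less than $|H|$, so all but $|H|$ of them lie in the span of the others. Minimality implies that this span contains few vectors of each weight. The remaining stars are therefore cheap to describe, and a first-moment count excludes $H$ up to size $\Omega(s)$.

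\paragraph{A cube of instances.}
The rank bound implies that deleting a $\gamma$ fraction of a small set, with $\gamma\gg(\log n)/\ell$, destroys all its dependencies. A rule of degree $D\ll1/\gamma$ barely reacts to such a deletion. This is not yet a contradiction, because a slightly changed output could contain a new dependency.

We amplify the effect. Take $J=O(\log n)$ pairs of random deletion sets, and form $2^J$ instances by choosing one set from each pair. Each new pair enlarges the union of all selected sets only slightly. But it \emph{doubles} the dimension spanned by the even covers found, since the covers found on one side are destroyed on the other. After $J$ steps the dimension exceeds the number of equations in the union, which is impossible.

\paragraph{Many rules.}
To handle polynomially many rules, we must exclude success with any inverse polynomial probability. On the cube, a rule is close to a polynomial of \emph{constant} degree in the $J$ choices. Its outputs at the successful corners are then bounded combinations of its outputs at polylogarithmically many of them. This bounds the union even if the rule has large weight elsewhere.

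\section{Preliminaries}

\paragraph{Basic notation.}
For a sign vector $u$ and a set $\beta$ of its coordinates, $u_\beta:=\prod_{i\in\beta}u_i$. Two sign vectors are \emph{$\eps$-close} if they differ in at most an $\eps$ fraction of coordinates. A \emph{$\gamma$-random} subset contains each element independently with probability $\gamma$. ``With high probability'' means with probability $1-o(1)$. Implied constants may depend on $k$ and on other parameters declared fixed. By \eqref{eq:scales} and $\binom nk\ge(n/k)^k$,
\begin{equation}\label{eq:p}
1\le\ell\le n,\qquad p\,n^{k/2}\le k^k\ell^{1-k/2}.
\end{equation}

\subsection{Even covers and nullity}

For $H\subseteq\Omega$, the even covers contained in $H$ form a subspace $\cC(H)\subseteq\FF_2^H$. Its dimension is the \emph{nullity}
\[
\nu(H)=|H|-\operatorname{rank}(H).
\]
We call $H$ \emph{independent} if $\nu(H)=0$.

\begin{definition}
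A set $E\subseteq\Omega$ is \emph{$(w,N)$-thin} if $\nu(H)\le|H|/w$ for every $H\subseteq E$ with $|H|\le N$.
\end{definition}

Subsets of thin sets are thin. In coding terms, thinness says that the $j$-th generalized Hamming weight \cite{Wei91} of $\cC(E)$ is at least $\min\{wj,N\}$.

\begin{lemma}\label{lem:uniform}
Condition on $E$, and let $H\subseteq E$ be independent. Then the labels on $H$ are uniformly distributed under both $\PP$ and $\QQ$.
\end{lemma}

\begin{proof}
The homomorphism $x\mapsto(x_\alpha)_{\alpha\in H}$ is onto $\{\pm1\}^H$, so it sends a uniform $x$ to a uniform vector. Independent noise preserves uniformity.
\end{proof}

\subsection{Sampling models}\label{sec:sampling}

If $m=o(n^{k/2})$, then $\lfloor m/2\rfloor$ independent uniform $k$-sets are distinct with high probability. Also $|E|\ge m/2$ with high probability. Hence a random sequence of $\lfloor m/2\rfloor$ distinct equations of $E$, with their labels, is within total variation distance $o(1)$ of a sequence of independent samples. We use independent samples in Section~\ref{sec:alg} and the set $E$ everywhere else.

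\section{Recovery Algorithm for Low Noise}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There is $\eta_0=\eta_0(k)>0$ such that the following holds. If $n\log^kn\le m=o(n^{k/2})$ and $\eta\le\eta_0$, then an algorithm given $\eta$ achieves exact recovery in time $n^{O(1+\eta s)}$.
\end{theorem}

We use two tools. The first is the algorithm of Goemans and Williamson.

\begin{lemma}[\cite{GW95}]\label{lem:gw}
There is an absolute constant $C_0$ such that the following holds for every fixed $\rho>0$. Suppose that some sign vector violates at most a $\rho$ fraction of a given list of constraints $v_iv_j=\pm1$. Then a polynomial-time algorithm finds, with high probability, a sign vector that violates at most a $C_0\sqrt\rho$ fraction.
\end{lemma}

\begin{lemma}\label{lem:far}
Fix $j\ge1$ and $0<\eps<1/2$. Let $|V|\to\infty$, $x\in\{\pm1\}^V$ and $t\ge16|V|/\eps$. Let $\beta_1,\dots,\beta_t$ be independent, each a symmetric difference of a fixed positive number of independent uniform $j$-subsets of $V$. With high probability, every $u\in\{\pm1\}^V$ with $u_{\beta_i}\ne x_{\beta_i}$ for at most $\eps t/4$ indices $i$ is $\eps$-close to $x$ or $-x$.
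\end{lemma}

\begin{proof}
Let $u$ be $\eps$-close to neither. For a uniform $j$-set $\beta$,
\[
|\E\,u_\beta x_\beta|\le(1-2\eps)^j+o(1)\le1-\eps.
\]
So $u_{\beta_i}\neq x_{\beta_i}$ with probability at least $\eps/2$. By the Chernoff bound, this happens for at most $\eps t/4$ indices with probability at most $e^{-\eps t/16}\le e^{-|V|}$. Take a union bound over $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Put $\eps_2:=1/(12k)$. Fix $\eps_1\in(0,1/20]$ with $C_0\sqrt{k\eps_1}+k\eps_1\le\eps_2/4$, and let $\eta_0:=\eps_1$. By Section~\ref{sec:sampling} we may use four independent batches of at least $m/9$ samples each.

Let $S:=[\sigma]$, where $\sigma:=\lceil160s/\eps_2\rceil$. The bounds on $m$ give $\sigma\ge\sqrt n$ and $\sigma\log n=o(n)$. Call a sample a \emph{link} if it has exactly two variables outside $S$. This has probability at least $(\sigma/n)^{k-2}\ge160n/(\eps_2m)$. So with high probability each batch has at least $16n/\eps_2$ links. For a link, the outside pair and the inside $(k-2)$-set are independent and uniform.

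\paragraph{Step 1: a list of candidates on $S$.}
View the links of the first batch as a multigraph on $[n]\setminus S$. A multigraph with at most $n$ vertices and at least $2n$ edges has a subgraph of minimum degree three. Breadth-first search in that subgraph finds a cycle of length at most $L:=2\lceil\log_2n\rceil+2$. Put $t:=\lceil16\sigma/\eps_1\rceil$. Since $tL=o(n)$, we can greedily extract $t$ edge-disjoint such cycles, looking only at the outside pairs.

For the $i$-th cycle, let $\beta_i\subseteq S$ be the symmetric difference of its inside sets, and let $y_i$ be the product of its labels. Then $y_i=x_{\beta_i}$ unless the cycle contains a flipped label. By the Chernoff bound, with high probability at most $b:=\lceil2\eta tL+\log n\rceil$ of the $y_i$ are wrong.

Let $G:=\lceil8b/\eps_1\rceil$. If $G\ge t$, list all $2^\sigma\le2^G$ assignments to $S$. Otherwise split the equations $u_{\beta_i}=y_i$ into $G$ groups of size at most $2t/G$. For each way of discarding $b$ groups, apply Gaussian elimination to the rest. If there is a solution $u$, list one solution and its negative.

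For some choice, the discarded groups contain all the wrong equations. The remaining system is then solvable, and any solution has $u_{\beta_i}\ne x_{\beta_i}$ for at most $2bt/G\le\eps_1t/4$ indices. By Lemma~\ref{lem:far}, the list contains a vector $u^*$ that is $\eps_1$-close to $x$ on $S$. The list has size at most $2^{G+1}=n^{O(1+\eta s)}$.

\paragraph{Step 2: the other variables.}
For each listed $u$, turn every link $\alpha$ of the second batch, with outside pair $\{i,j\}$, into the constraint
\[
v_iv_j=z_\alpha u_{\alpha\cap S}.
\]
Apply Lemma~\ref{lem:gw} with $\rho=k\eps_1$, extend the output arbitrarily to $S$, and list it and its negative.

For $u=u^*$, the secret violates each constraint independently with probability at most $\eta+(k-2)\eps_1\le(k-1)\eps_1$. So with high probability it violates at most a $k\eps_1$ fraction. The output $v$ then has $v_iv_j\ne x_ix_j$ on at most an $\eps_2/4$ fraction of the links. By Lemma~\ref{lem:far} and $\sigma=o(n)$, the new list contains a vector that is $2\eps_2$-close to $x$.

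\paragraph{Step 3: choosing a candidate.}
Let $\hat x$ be the listed vector that satisfies the most samples of the third batch. Since $m/n\to\infty$, Hoeffding's inequality and a union bound show that, with high probability, every $v\in\{\pm1\}^n$ satisfies a fraction
\[
\tfrac12+\tfrac12(1-2\eta)\bigl(\langle v,x\rangle/n\bigr)^k+o(1)
\]
of these samples. Hence $(\langle\hat x,x\rangle/n)^k\ge(1-4\eps_2)^k-o(1)$. So $\hat x$ is $\frac1{4k}$-close to $x$, after replacing $x$ by $-x$ if necessary when $k$ is even.

\paragraph{Step 4: clean-up.}
As in \cite{Mao26a}, set coordinate $i$ to the majority of $z_\alpha\hat x_{\alpha\setminus\{i\}}$ over the samples $\alpha\ni i$ of the fourth batch. With high probability every variable receives $\omega(\log n)$ votes. Its votes are independent, and each is correct with probability at least $1-\frac14-\eta\ge0.7$. So all coordinates are correct with high probability.

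Each step takes polynomial time per list element, which gives the stated running time.
\end{proof}

\section{The Rank of Small Sets of Equations}

From now on,
\begin{equation}\label{eq:wN}
c_k:=(8e^3k^k)^{-2},\qquad w:=c_k\ell,\qquad N:=\sqrt{nw}=\sqrt{c_k}\,s,
\end{equation}
except in statements about general thin sets.

\subsection{Random equations are thin}

\begin{theorem}\label{thm:thin}
Suppose that $w\ge1$ and $p'\le2p$. A $p'$-random subset of $\Omega$ is $(w,N)$-thin with probability at least $1-w^{-1/2}$.
\end{theorem}

Call $H\subseteq\Omega$ \emph{critical} if $\nu(H)>|H|/w$ and no proper subset of $H$ has this property. A set that is not thin contains a critical set of size at most $N$. For a variable $v$, let $\mathrm{St}(v):=\{\alpha\in H:v\in\alpha\}$ be its \emph{star}. Let $W\subseteq\FF_2^H$ be the span of all stars. Then $\cC(H)=W^\perp$.

\begin{lemma}\label{lem:critical}
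Let $H$ be critical, $t:=|H|$ and $u:=\min\{t,w\}$. Then $W$ has no vector of weight one. For every $d\ge2$, it has at most $u\,t^{d-1}/d!$ vectors of weight $d$.
\end{lemma}

\begin{proof}
If $\{\alpha\}\in W$, then no even cover in $H$ contains $\alpha$. So $\nu(H\setminus\{\alpha\})=\nu(H)$, which contradicts minimality.

Call $\alpha,\beta\in H$ equivalent if they are equal or $\{\alpha,\beta\}\in W$. This is an equivalence relation. An even cover in $H$ contains all or none of a class $A$, so $\nu(H\setminus A)\ge\nu(H)-1$. By minimality,
\[
\frac tw-1<\nu(H)-1\le\nu(H\setminus A)\le\frac{t-|A|}w.
\]
Thus $|A|<w$, and every class has size at most $u$.

Given a set of $d-1$ equations, any two equations that complete it to a vector of $W$ are equivalent. So $W$ has at most $u\binom t{d-1}/d\le u\,t^{d-1}/d!$ vectors of weight $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
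Fix $1\le t\le N$ and put $u:=\min\{t,w\}$. Let $L_t$ be the number of sequences $(\alpha_1,\dots,\alpha_t)$ that enumerate a critical set of size $t$.

Such a sequence is determined by its stars, viewed as subsets of $[t]$. Their sizes sum to $kt$. By Lemma~\ref{lem:critical}, each nonempty star has size at least two. We specify the stars in two stages.
\begin{enumerate}
\item Choose $a\le t$ variables whose stars form a basis of $W$, and choose these stars. This determines $W$, which must satisfy the conclusion of Lemma~\ref{lem:critical}.
\item Choose the other variables with nonempty stars, and choose their stars from $W$.
\end{enumerate}

For $0<y\le1$, give a star of size $d$ the factor $(y/t)^d$. The factors of a complete specification multiply to $(y/t)^{kt}$. Summing the factor over the choices for one star gives at most
\[
\sum_{d\ge2}\binom td\Bigl(\frac yt\Bigr)^d\le y^2
\quad\text{in the first stage},\qquad
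\sum_{d\ge2}\frac{u\,t^{d-1}}{d!}\Bigl(\frac yt\Bigr)^d\le\frac{uy^2}t
\quad\text{in the second}.
\]
Therefore
\[
L_t\le\Bigl(\frac ty\Bigr)^{kt}\cdot\sum_{a\le t}\frac{(ny^2)^a}{a!}\cdot\exp\Bigl(\frac{nuy^2}t\Bigr).
\]
Take $y:=t/\sqrt{nu}$. This is at most one because $t\le\sqrt{nw}\le n$. Then $ny^2=t\cdot(t/u)$ with $t/u\ge1$. So the sum over $a$ is at most $(et/u)^t$, and the last factor is $e^t$. Hence
\[
L_t\le\bigl((nu)^{k/2}e^2t/u\bigr)^t.
\]

Using $t!\ge(t/e)^t$ and \eqref{eq:p}, the expected number of critical sets of size $t$ in the random set is at most
\[
\frac{L_t\,(p')^t}{t!}
\le\bigl(e^3p'n^{k/2}u^{k/2-1}\bigr)^t
\le\Bigl(2e^3k^k(u/\ell)^{k/2-1}\Bigr)^t
\le\Bigl(\tfrac14\sqrt{u/w}\Bigr)^t
\le4^{-t}\sqrt{t/w}.
\]
The third inequality uses $k\ge3$, $u\le\ell$ and the choice of $c_k$. The sum over $t$ is less than $w^{-1/2}$.
\end{proof}

\subsection{Consequences of thinness}

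The first lemma is a version of Karger's sampling theorem for matroids \cite{Kar98}.

\begin{lemma}\label{lem:erase}
Let $V$ be a binary linear code in which every $j$-dimensional subspace has support of size at least $wj$. Let $X$ be a $\gamma$-random set of coordinates. The probability that some nonzero vector of $V$ vanishes on $X$ is at most $(1-\gamma)^w\dim V$.

In particular, if $H$ is a subset of a $(w,N)$-thin set and $|H|\le N$, then $H\setminus X$ is dependent with probability at most $Ne^{-\gamma w}$.
\end{lemma}

\begin{proof}
Delete each coordinate at an independent exponential time of rate one. Let $V_\tau$ consist of the vectors that vanish on all coordinates deleted by time $\tau$. If $\dim V_\tau=j$, its support contains at least $wj$ coordinates. None of them has been deleted, and deleting any one lowers the dimension by one. Thus
\[
\frac d{d\tau}\E\dim V_\tau\le-w\,\E\dim V_\tau,
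\qquad\text{so}\qquad
\E\dim V_\tau\le e^{-w\tau}\dim V.
\]
Take $e^{-\tau}=1-\gamma$ and apply Markov's inequality.

For the last statement take $V=\cC(H)$. A $j$-dimensional subspace with support $H'$ satisfies $j\le\nu(H')\le|H'|/w$.
\end{proof}

The second lemma is a closure argument of the kind used in proof complexity \cite{ABRW04}.

\begin{lemma}\label{lem:closure}
Let $B$ be $(w,N)$-thin with $w\le N$, and let $U\subseteq B$ have size at most $N/4$. The union of $U$ with all even covers $C\subseteq B$ satisfying $|C\setminus U|\le w/2$ has size at most $2|U|$.
\end{lemma}

\begin{proof}
Add these covers one at a time, skipping any that is already contained in the current set. Each step adds at most $w/2$ equations and raises the nullity by at least one.

Suppose that the size is at most $2|U|$ before step $j$. After the step it is at most $2|U|+w/2\le N$, so thinness gives $j\le(|U|+jw/2)/w$. Hence $jw/2\le|U|$, and the size is still at most $2|U|$.
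\end{proof}

Thinness also gives a lower bound that places no restriction on computation.

\begin{theorem}\label{thm:query}
Condition on a $(w,N)$-thin set $E$. Suppose that each label is independently erased with probability $\gamma_0\in[0,1)$. An algorithm that knows $E$ and adaptively queries $T\le N/4$ labels distinguishes $\PP$ from $\QQ$ with advantage at most
\[
2T\bigl((1-\gamma_0)(1-2\eta)\bigr)^{w/2}.
\]
\end{theorem}

The proof is deferred to Appendix~\ref{app:query}.

\section{Low-Degree Hardness with Gaussian Elimination}

We first prove a general theorem that turns thinness into low-degree hardness. It uses nothing about hypergraphs. In it, $\Omega$ may be any finite family of vectors over $\FF_2$, and $E$ is a $p$-random subset with indicator $Y$.

Given $w$ and $T$, say that a rule $f$ \emph{succeeds} on $Y$ if $\|f(Y)\|^2\le T$ and there is a nonempty even cover $C\subseteq E$ with $|C\setminus H_f(Y)|\le w/2$.

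\begin{theorem}\label{thm:general}
Let $1\le w\le N$, and suppose that a $2p$-random subset of $\Omega$ is $(w,N)$-thin with probability at least $1-\kappa$. Let $D\ge1$, $J\ge2$ and $q\ge0$ be integers, put $Q:=(J+1)^q$, and assume
\[
pD\le\frac14,\qquad \theta:=\frac{J^3D}w\le1,\qquad T\le\frac N{16Q^2}.
\]
Then for any rules $f^1,\dots,f^R$ of degree $D$,
\[
\Pr[\text{some }f^r\text{ succeeds on }Y]
\le\kappa+3RN2^{-J}+\frac{192\,Q^2\theta^{q+1}}N\sum_{r=1}^R\E\|f^r\|^2.
\]
\end{theorem}

\subsection{A cube of correlated instances}

Put $\gamma:=J/w$. Then $J^2\gamma D=\theta$ and $J\gamma\le1/2$. Draw independently:
\begin{itemize}
\item a $p'$-random set $B\subseteq\Omega$, where $p':=p(1-\gamma)^{-J}\le2p$;
\item a $\gamma$-random set $X_{j,b}\subseteq\Omega$ for each $j\in[J]$ and $b\in\{0,1\}$.
\end{itemize}
For each \emph{corner} $I\in\{0,1\}^J$, let
\[
E^I:=B\setminus\bigcup_{j=1}^JX_{j,I_j},
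\]
and let $Y^I$ be its indicator. Each $E^I$ is a $p$-random set, and the law of $(B,E^I)$ does not depend on $I$. The set $B$ is thin with probability at least $1-\kappa$.

Fix a rule $f$ of degree $D$, and write $\Phi(I):=f(Y^I)\in\RR^\Omega$. Expand it over the cube as
\[
\Phi(I)=\sum_{K\subseteq[J]}\widehat\Phi(K)\chi_K(I),
\qquad \chi_K(I):=(-1)^{\sum_{j\in K}I_j}.
\]
The coefficients $\widehat\Phi(K)$ are random vectors, and they decay quickly with $|K|$.

\begin{lemma}\label{lem:decay}
For every $K\subseteq[J]$, we have $\E\|\widehat\Phi(K)\|^2\le2(\gamma D/2)^{|K|}\,\E\|f\|^2$.
\end{lemma}

\begin{proof}
Write $f=\sum_{|S|\le D}\hat f(S)\phi_S$ in the orthonormal basis
\[
\phi_S(Y):=\prod_{\alpha\in S}\frac{Y_\alpha-p}{\sqrt{p(1-p)}},
\]
so that $\E\|f\|^2=\sum_S\|\hat f(S)\|^2$. If $I$ and $I'$ are at Hamming distance $d$, then $\E[Y^I_\alpha Y^{I'}_\alpha]=p(1-\gamma)^d$. Different $\alpha$ are independent. Hence $\E[\phi_S(Y^I)\phi_{S'}(Y^{I'})]$ vanishes for $S\ne S'$, and for $S=S'$ it equals
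\[
\Bigl(\frac{(1-\gamma)^d-p}{1-p}\Bigr)^{|S|}
=(1-p)^{-|S|}\sum_{i=0}^{|S|}\binom{|S|}i(-p)^{|S|-i}\lambda_i^{\,d},
\qquad \lambda_i:=(1-\gamma)^i.
\]
For independent uniform corners $I,I'$ and $i\le D$,
\[
\E_{I,I'}\bigl[\chi_K(I)\chi_K(I')\lambda_i^{\,d}\bigr]
=\Bigl(\frac{1-\lambda_i}2\Bigr)^{|K|}\Bigl(\frac{1+\lambda_i}2\Bigr)^{J-|K|}
\in\bigl[0,(\gamma D/2)^{|K|}\bigr].
\]
Now $\|\widehat\Phi(K)\|^2=\E_{I,I'}[\chi_K(I)\chi_K(I')\langle\Phi(I),\Phi(I')\rangle]$. Taking expectations and using the last two displays gives
\[
\E\|\widehat\Phi(K)\|^2\le\Bigl(\frac{1+p}{1-p}\Bigr)^D(\gamma D/2)^{|K|}\sum_S\|\hat f(S)\|^2.
\]
The first factor is at most $e^{2/3}<2$, because $pD\le1/4$.
\end{proof}

Let $\cI$ be the set of corners at which $f$ succeeds, and let
\[
U:=\bigcup_{I\in\cI}H_f(Y^I).
\]

\begin{lemma}[The selected sets have a small union]\label{lem:pool}
$\Pr[|U|>N/4]\le192\,Q^2\theta^{q+1}\,\E\|f\|^2/N$.
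\end{lemma}

\begin{proof}
Let $\Psi(I):=\sum_{|K|\le q}\widehat\Phi(K)\chi_K(I)$, and define $h\in\RR^\Omega$ by $h_\alpha:=\sum_{|K|>q}|\widehat\Phi_\alpha(K)|$. Then $|\Phi_\alpha(I)-\Psi_\alpha(I)|\le h_\alpha$ for all $I$. By Minkowski's inequality and Lemma~\ref{lem:decay},
\[
\bigl(\E\|h\|^2\bigr)^{1/2}
\le\bigl(2\E\|f\|^2\bigr)^{1/2}\sum_{j>q}\frac{(\theta/2)^{j/2}}{j!}
\le(e-1)\bigl(\theta^{q+1}\E\|f\|^2\bigr)^{1/2}.
\]
Since $(e-1)^2<3$, Markov's inequality shows that $\|h\|^2\le N/(64Q^2)$ except with the probability stated in the lemma. Assume that this bound holds and that $\cI$ is nonempty.

The vectors $(\chi_K(I))_{|K|\le q}$, for $I\in\cI$, span a space of dimension at most $Q$. Among them choose a basis of maximum volume, indexed by $\cI_0\subseteq\cI$. By Cramer's rule, each of the vectors is a combination of this basis with coefficients in $[-1,1]$. (Such a basis is called a barycentric spanner \cite{AK08}.) The same coefficients express $\Psi(I)$ through the $\Psi(I')$ with $I'\in\cI_0$. Hence
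\[
\max_{I\in\cI}|\Phi_\alpha(I)|\le\sum_{I'\in\cI_0}|\Phi_\alpha(I')|+(Q+1)h_\alpha
\qquad\text{for all }\alpha.
\]
The left side is at least one for $\alpha\in U$. Also $\|\Phi(I')\|^2\le T$ for $I'\in\cI_0$, because these corners are successful. Taking Euclidean norms,
\[
\sqrt{|U|}\le Q\sqrt T+2Q\|h\|\le\sqrt N/2.\qedhere
\]
\end{proof}

\subsection{Dimension doubling}

For $I\in\cI$, let $C_I\subseteq E^I$ be the first nonempty even cover, in a fixed order, with $|C_I\setminus H_f(Y^I)|\le w/2$. Both the event $I\in\cI$ and the cover $C_I$ depend only on $Y^I$. For $j\in[J]$, let
\[
U_j:=\bigcup_{I\in\cI:\ I_j=0}C_I.
\]

\begin{lemma}\label{lem:doubling}
If $U_j\setminus X_{j,1}$ is independent for every $j\in[J]$, then the covers $C_I$, $I\in\cI$, are linearly independent in $\FF_2^\Omega$.
\end{lemma}

\begin{proof}
Otherwise, take a minimal nonempty $\mathcal J\subseteq\cI$ with $\sum_{I\in\mathcal J}C_I=0$. The covers are nonzero, so $\mathcal J$ contains two corners. They differ in some coordinate $j$. Put
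\[
C:=\sum_{I\in\mathcal J:\ I_j=0}C_I=\sum_{I\in\mathcal J:\ I_j=1}C_I.
\]
This is an even cover, and it is nonempty by minimality. The first sum shows that $C\subseteq U_j$. The second shows that $C$ avoids $X_{j,1}$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix one rule $f$. Let $\mathcal B_j$ be the event that $B$ is thin, $|U_j|\le N$, and $U_j\setminus X_{j,1}$ is dependent. The corners with $I_j=0$ do not involve $X_{j,1}$. So $(B,U_j)$ is independent of $X_{j,1}$, and Lemma~\ref{lem:erase} gives
\[
\Pr[\mathcal B_j]\le Ne^{-\gamma w}=Ne^{-J}.
\]

Suppose that $B$ is thin, $|U|\le N/4$, and no $\mathcal B_j$ occurs. By Lemma~\ref{lem:closure}, all the covers $C_I$ lie in a common set of size at most $N/2$. In particular $|U_j|\le N$ for every $j$, so every $U_j\setminus X_{j,1}$ is independent. By Lemma~\ref{lem:doubling} the covers are linearly independent, and therefore $|\cI|\le N$.

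Let $\mathbf 0$ be the all-zero corner. Since the law of $(B,E^I)$ does not depend on $I$,
\begin{align*}
\Pr[B\text{ is thin and }f\text{ succeeds on }Y^{\mathbf 0}]
&=\E\bigl[2^{-J}|\cI|\cdot\mathbf 1\{B\text{ is thin}\}\bigr]\\
&\le N2^{-J}+JNe^{-J}+\Pr[|U|>N/4].
\end{align*}
Now use $Je^{-J}\le2\cdot2^{-J}$ and Lemma~\ref{lem:pool}. Sum over the $R$ rules, and add the probability that $B$ is not thin, which is at most $\kappa$.
\end{proof}

\subsection{Putting it together}

We return to noisy $k$-XOR, with $w$ and $N$ as in \eqref{eq:wN}.

\begin{theorem}\label{thm:main}
Fix $k\ge3$, $\eps>0$ and $A\ge1$. Let $n\le m\le n^{k/2}$, and let the noise rate be arbitrary. Let $f^1,\dots,f^R$ be $R\le n^A$ rules of degree $D\ge1$, and put $\Lambda:=\sum_r\E\|f^r\|^2$. Assume one of the following:
\begin{enumerate}
\item[(a)] $D\le\ell n^{-\eps}$, $\ T\le sn^{-\eps}$ and $\Lambda\le n^A$;
\item[(b)] $D=o(\ell/\log^3n)$, $\ T\le\sqrt{c_k}\,s/16$ and $\Lambda\le As$.
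\end{enumerate}
Then with probability $1-o(1)$ over $E$, the set $H_{f^r}(Y)\cup S$ is independent for every $r$ with $\|f^r(Y)\|^2\le T$ and every $S\subseteq E$ with $|S|\le c_k\ell/2$. On this event, every $(D,T)$-test built on these rules satisfies
\[
\E_\PP[F\mid E]=\E_\QQ[F\mid E].
\]
\end{theorem}

\begin{proof}
In both cases $\ell\to\infty$, so Theorem~\ref{thm:thin} gives $\kappa=o(1)$. Also $w\le N\le n$. By \eqref{eq:p} and $D\le\ell\le n$, we have $pD\le k^k/n$. Apply Theorem~\ref{thm:general} with $J:=\lceil(A+2)\log_2n\rceil$. Then $3RN2^{-J}\le3/n$.

In case (a), take $q:=\lceil A/\eps\rceil$. Then $Q=\log^{O(1)}n$ and $\theta=O(n^{-\eps}\log^3n)$. The hypotheses hold for large $n$, and
\[
Q^2\theta^{q+1}\Lambda\le n^{-\eps}\log^{O(1)}n=o(1).
\]
In case (b), take $q:=0$. Then $Q=1$, $T\le N/16$, $\theta=o(1)$ and $\Lambda=O(N)$.

In both cases, with probability $1-o(1)$ no rule succeeds. This is the first claim. Since $D\le c_k\ell/2$ for large $n$, each term $g_{r,S}$ of a test then depends only on $E$ and on the labels of an independent set. By Lemma~\ref{lem:uniform}, it has the same conditional law under $\PP$ and $\QQ$. Summing the expectations gives the second claim.
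\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
Theorem~\ref{thm:alg} gives time $n^{O(1+\eta s)}$, and \cite{SH26} gives time $n^{O(\ell)}$. If $\tau\le0$, then $\eta s\le1$, because $\ell$ is polynomially large. If $D\le n^{\tau-\eps}$, then $D\le\ell n^{-\eps}$ and $D/\eta\le sn^{-\eps}$, so Theorem~\ref{thm:main}(a) applies.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{thm:general} is linear in $\sum_r\E\|f^r\|^2$. By conditioning, Theorem~\ref{thm:main} therefore also holds for rules that use an independent random seed.
\end{remark}

Finally, the model is strong enough to reach the scale $s$.

\begin{proposition}\label{prop:tight}
Fix $\eps>0$, and let $n^{1+\eps}\le m\le n^{k/2}$ and $\eta\le1/4$. There is a rule $f$ of constant degree with $\E\|f\|^2=o(sn^\eps)$ such that a function of $E$ and of the labels on $H_f(Y)$ distinguishes $\PP$ from $\QQ$ with error $o(1)$.
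\end{proposition}

The proof is deferred to Appendix~\ref{app:tight}.

\section{Discussion and Open Questions}

An algorithm that refutes Conjecture~\ref{conj} must leave the class of Definition~\ref{def:test}. We see two natural ways to try.

First, it could run Gaussian elimination on a \emph{large} set of equations without reading their labels, and use the result to choose a small set. We do not know whether a rule of low degree can select a large set that has small nullity and contains a short even cover.

Second, an algorithm with running time $\exp(D)$ could try $\exp(D)$ rules, whereas Theorem~\ref{thm:main} allows polynomially many. Theorem~\ref{thm:query} gives exponentially small advantage, but in the range $\eta\ll1/\ell$ it needs erasures. A common strengthening of the two theorems would be valuable.

Theorem~\ref{thm:general} reduces low-degree hardness to a statement about generalized Hamming weights. It applies to any independently sampled system of binary equations. Determining these weights for other LPN distributions would give noise-sensitive predictions for them as well.

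\appendix
\section{Postponed Proofs}

\subsection{Proof of Theorem~\ref{thm:query}}\label{app:query}

\begin{proof}
Flipping a label with probability $\eta$ is the same as replacing it by a uniform sign with probability $2\eta$. Call an equation \emph{spoiled} if its label is erased or replaced. Equations are spoiled independently with probability $\gamma$, where $1-\gamma=(1-\gamma_0)(1-2\eta)$. Generate the same marks under $\QQ$, where replacing a label changes nothing. We reveal extra information to the algorithm, which can only help it.

Call $U\subseteq E$ \emph{closed} if
\[
\nu(U\cup X)-\nu(U)<2|X|/w
\qquad\text{for all nonempty }X\subseteq E\setminus U\text{ with }|X|\le N/2.
\]
The empty set is closed, by thinness. We maintain a closed set $U$ whose marks and labels have been revealed. When the algorithm queries an equation outside $U$, add that equation. Then keep adding sets $X$ that violate the inequality, until the set is closed again. Finally, reveal the whole new batch.

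We claim that the set always has size at most $2T$. Suppose that $t\le T$ equations have been added as queries and $a$ through violating sets. Then the nullity is at least $2a/w$. By induction the size is at most $2T+N/2\le N$, so thinness gives $2a/w\le(t+a)/w$. Thus $a\le t$, which proves the claim.

Consider one batch $X$, added to a closed set $U$. It has size at most $2T\le N/2$, and it is chosen before its marks are seen. Let $V$ be the projection of $\cC(U\cup X)$ to the coordinates in $X$. If a subspace of $V$ has dimension $j\ge1$ and support $X'$, then $\nu(U\cup X')-\nu(U)\ge j$. Since $U$ is closed, $|X'|>wj/2$. By Lemma~\ref{lem:erase}, except with probability $|X|(1-\gamma)^{w/2}$, every even cover in $U\cup X$ that meets $X$ contains a spoiled equation.

Summing over the batches, the unspoiled revealed equations stay independent throughout, except with probability $2T(1-\gamma)^{w/2}$. Under $\PP$, given the history, $x$ is uniform among the solutions of the unspoiled revealed equations. So as long as these equations stay independent, the newly revealed labels are uniform, just as under $\QQ$. The two transcripts can therefore be coupled to agree except with the stated probability.
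\end{proof}

\subsection{Proof of Proposition~\ref{prop:tight}}\label{app:tight}

\begin{proof}
Fix an integer $L\ge3$ with $L>1/\eps$. Let $S:=[\sigma]$, where
\[
\sigma:=\Bigl\lceil s\,(n\log n/s)^{1/((k-2)L+1)}\Bigr\rceil,
\qquad\text{and put}\qquad
\Delta:=(\sigma/s)^{k-2}.
\]
The bounds on $m$ give $\sigma=o(n)$, $\sigma\le sn^{1/L}$ and $\Delta\ge n^{\Omega(1)}$. Also $\Delta^L\sigma/n=\Theta(\log n)$.

Form a multigraph on $([n]\setminus S)\cup\{*\}$. An equation with exactly two variables outside $S$ joins those two variables. An equation with exactly one joins that variable to $*$. The expected number of edges is $\Theta(\Delta/n)$ between two variables, and $\Theta(\Delta\sigma/n)$ between a variable and $*$.

A \emph{chain} is a cycle of length $L$ through $*$. The expected number of chains is
\[
\mu=\Theta\bigl(n^{L-1}(\Delta/n)^{L-2}(\Delta\sigma/n)^2\bigr)=\Theta(\sigma\log n).
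\]
Let $f_\alpha(Y)$ be the number of chains that contain $\alpha$. This is a rule of degree $L$, and it selects the union of all chains.

Condition on the presence of a chain $P$, and consider another chain that shares an edge with $P$. Its edges outside $P$ split into one or more paths. Each path has length $j\le L-1$, has two distinct endpoints on $P$, and has no other vertex on $P$. At most one endpoint is $*$. So the expected number of such paths of length $j$ is
\[
O\bigl(n^{j-1}(\Delta/n)^j\sigma\bigr)=O(\log n/\Delta)=o(1).
\]
The paths of one chain use distinct equations, and they determine the chain up to $O(1)$ choices. Hence the expected number of other chains that share an edge with $P$ is $o(1)$.

It follows that the expected number of pairs of distinct chains with a common edge is $o(\mu)$. This has two consequences. First,
\[
\E\|f\|^2\le(1+o(1))L\mu=o(sn^\eps).
\]
Second, the number of chains has variance at most $(1+o(1))\mu$. So with high probability there are at least $\mu/2$ edge-disjoint chains. Choose such a family as a function of $E$.

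The equations of a chain sum to a subset of $S$, and the product of their labels is a noisy parity of $x$ on that subset. Under $\PP$, these parities are independently correct with probability $\frac12(1+(1-2\eta)^L)\ge\frac12+2^{-L-1}$. Under $\QQ$, they are independent uniform signs. Since $\mu/\sigma\to\infty$, with high probability under $\QQ$ every assignment to $S$ satisfies at most a $\frac12+o(1)$ fraction of them. Accept if some assignment to $S$ satisfies at least a $\frac12+2^{-L-2}$ fraction.
\end{proof}

\end{document}
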